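# Stationary densities of piecewise-deterministic Markov processes: an exact criterion, Sobolev regularity at every jump rate, and the Benaïm–Tough conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czapla, Horbacz and Wojewódka-Ściążko gave sufficient conditions for absolute continuity of the ergodic stationary laws of a process that switches between semiflows and jumps by random maps. We replace their non-singularity hypothesis by a weaker one, which is also necessary for smooth data, and we identify the Lebesgue decomposition of the stationary law. For smooth systems on compact sets with locally invertible jumps, we prove that the density has positive Sobolev regularity at every jump rate. Bracket conditions give explicit sharp exponents. Finally, we prove a strengthened form of the conjecture of Benaïm and Tough that Hörmander's condition and fast switching imply a $C^m$ density.

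## 1. Setting and previous results

Let $Y\subset\mathbb R^d$ be closed, $I$ finite and $X=Y\times I$. Let $\Theta$ be a Polish space with a finite measure $\vartheta$ of full support. Densities are functions on $\mathbb R^d\times I$, taken with respect to Lebesgue measure times counting measure.

In mode $i$, the position follows a continuous semiflow $S_i(t,\cdot)$ on $Y$. At the times of a Poisson process of rate $\lambda$, the position $z$ jumps to $w_\theta(z)\in Y$, where $\theta$ has law $p_\theta(z)\vartheta(d\theta)$. The mode then becomes $j$ with probability $\pi_{ij}(w_\theta(z))$. The case $w_\theta=\mathrm{id}$ is called *pure switching*.

The functions $p$ and $\pi$ are jointly continuous. The maps $S_i$ (for $t>0$) and $w_\theta$ extend to a neighbourhood of $Y$, where $S_i$ is $C^1$ in $(t,y)$ and $w_\theta(y),Dw_\theta(y)$ are continuous in $(\theta,y)$. This is the regularity used in the proofs of [CHW21].

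A *step* is a triple $\omega=(t,\theta,j)\in\Omega=(0,\infty)\times\Theta\times I$, and $\Omega$ carries the product of $dt$, $\vartheta$ and counting measure. A *path* $(\omega_1,\dots,\omega_n)$ from $x=(y,j_0)$ determines states $X_l=(Y_l,j_l)$ by
$$Y_0=y,\qquad Z_l=S_{j_{l-1}}(t_l,Y_{l-1}),\qquad Y_l=w_{\theta_l}(Z_l).$$
Its probability density is
$$q_n=\prod_{l=1}^n\lambda e^{-\lambda t_l}p_{\theta_l}(Z_l)\pi_{j_{l-1}j_l}(Y_l).$$
Let $P$ be the kernel of the chain $(X_n)$, and put
$$G((y,i),\cdot)=\int_0^\infty\lambda e^{-\lambda t}\delta_{(S_i(t,y),i)}\,dt.$$
By [CHW20, Theorem 4.4], the map $\mu\mapsto\nu=\mu G$ is a bijection from the invariant probability measures of $P$ onto those of the continuous-time process. Throughout, $\mu$ and $\nu$ denote an arbitrary such pair.

Write $u_l=t_l$. If $\Theta$ is open in a Euclidean space, $\vartheta$ has a positive continuous density and $w$ is jointly $C^1$, then in Theorem 1 one may instead take $u_l=(t_l,\theta_l)$.

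A path is *admissible* if $q_n>0$, and *regular* if $r_n:=\operatorname{rank}\partial_{(u_1,\dots,u_n)}Y_n$ equals $d$. Both conditions are open. A point is *accessible* if each of its neighbourhoods is reached by an admissible path from every $x\in X$. This is condition (A) of [CHW21], since the zero waiting times allowed there can be perturbed to positive ones.

Vector fields are *bracket generating* at $y$ if they and their iterated Lie brackets span $\mathbb R^d$ at $y$.

The best previous results known to me are the following.

* **With jumps.** Suppose all $w_\theta$ and $S_i(t,\cdot)$ are non-singular, and a regular path, admissible for every final mode, starts from an accessible interior point. Then every ergodic $\mu$, and the corresponding $\nu$, is absolutely continuous [CHW21, Theorem 3.2]. Löcherbach [L] treats a particular class of degenerate jumps.
* **Pure switching.** An accessible bracket-generating point gives uniqueness and absolute continuity [BH, BLMZ]. On compact sets the density is lower semicontinuous (l.s.c.), and it can be unbounded when switching is slow [BT22]. The paper [BT25] also proves lower semicontinuity, and a spectral criterion for smoothness, for random local diffeomorphisms of compact manifolds.
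* **Fast pure switching.** The density is $C^m$ for large rates if the fields and their *first* brackets span $\mathbb R^d$ on the global attractor of the averaged field [BT22, Theorem 2.8]; see also [BT25]. Benaïm and Tough conjectured that brackets of arbitrary length suffice [BT22, Conjecture 2.9].
* **Explicit thresholds.** These are known in dimension one [BHM, H], for two transverse fields on the 2-torus [BHLM, BT25], and for two affine fields with the same stable linear part [BB].

## 2. Results

We use the following condition.

**(R)** An admissible regular path starts from every $x\in X$.

Let $O$ be the set of endpoints of admissible regular paths that start in $\operatorname{supp}\mu$.

**Theorem 1.**

(a) *The measures $\mathbb P_\mu(X_n\in\cdot\,,\ r_n=d)$ increase to a measure $\mu_{\rm reg}\le\mu$. It has an l.s.c. density $f$ with $\{f>0\}=O$.*

(b) *Assume* (R). *Then $\mu=\mu_{\rm reg}$ if and only if*

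**(N)** *$\operatorname{rank}\partial_{(y,u_1)}Y_1=d$ for almost every admissible $(x,\omega)\in O\times\Omega$.*

*If* (N) *holds with $u=t$, then $\nu$ also has an l.s.c. density. Non-singularity of all $w_\theta$ and $S_i(t,\cdot)$ implies* (N).

(c) *Assume* (R). *Suppose $Y_1$ is $C^\infty$ in $(y,u_1)$, and either $\Theta$ is countable or $u=(t,\theta)$. Then $\mu-\mu_{\rm reg}$ is singular. Hence $\mu$ is absolutely continuous if and only if* (N) *holds.*

(d) *Suppose one admissible regular path starts from an accessible point. Then* (R) *holds, there is at most one invariant probability measure, and its support is the set of accessible points. In particular,* (N) *is then a condition on the data alone.*

Parts (b) and (d) contain [CHW21, Theorem 3.2]. Uniqueness and lower semicontinuity follow familiar lines. The new content is the exact criterion and the Lebesgue decomposition.

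The remaining theorems take $u=t$ and require compactness and smoothness.

**(S)** $Y$ and $\Theta$ are compact. Each $S_i$ is the flow of a $C^\infty$ vector field $v_i$ on $\mathbb R^d$, which we may take compactly supported. The functions $w_\theta,p_\theta,\pi_{ij}$ are $C^\infty$ in $y$ near $Y$, with all $y$-derivatives jointly continuous. Finally, $\det Dw_\theta\ne0$ on $Y$.

Under (S), invariant probability measures exist and (N) holds. Moreover, a path is regular as soon as some consecutive part of it is regular. Define
$$\chi_i=\lim_{t\to\infty}\frac1t\log^+\sup_{Y}\|(D_yS_i(t,\cdot))^{-1}\|,\qquad
\delta_i=\lim_{t\to\infty}\frac1t\log^+\sup_{Y}|\det D_yS_i(t,\cdot)|^{-1}.$$
The limits exist by subadditivity. Put $\chi=\max_i\chi_i$ and
$$\Lambda_n=\max\{1,\|(D_yY_n)^{-1}\|\},\qquad D_n(s)=\sup_{x\in X}\mathbb E_x[\Lambda_n^s;\ r_n<d].$$
All function spaces below are taken on the whole of $\mathbb R^d$, so the results include regularity across the boundary of the support.

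**Theorem 2 (every jump rate).** *Assume* (S). *If $s>0$, $s\chi<\lambda$ and $D_n(s)<1$ for some $n$, then $\mu$ and $\nu$ have densities in $W^{s,1}$.*

*In particular, under* (S) *and* (R), *for every $\lambda>0$ the densities lie in $W^{s,1}\cap L^p$ for some $s>0$ and $p>1$.*

For $z\in Y$, $i\in I$ and $\theta\in\Theta$, call $I'\subset I$ *deficient* if the fields
$$v_i\quad\text{and}\quad w_\theta^*v_j=(Dw_\theta)^{-1}(v_j\circ w_\theta),\quad j\in I',$$
are not bracket generating at $z$. Let $\beta$ be the supremum of $\sum_{j\in I'}\pi_{ij}(w_\theta(z))$ over all $(z,i,\theta)$ and all deficient $I'$, with $\sup\emptyset=0$.

**Theorem 3 (explicit exponents).** *Assume* (S), *and let $s>0$.*

(a) *Suppose $\|(D_yS_i(t,\cdot))^{-1}\|\le e^{at}$ and $\|(Dw_\theta)^{-1}\|\le L$ on $Y$, where $a\ge0$ and $L\ge1$. Then $\mu$ and $\nu$ have densities in $W^{s,1}$ whenever*
$$\frac{as}{\lambda}+\beta L^s<1.$$

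(b) *Consider pure switching between two fields that are bracket generating at every point of $Y$, with constant $\pi$. Let $\lambda_i=\lambda(1-\pi_{ii})$ be the rate of leaving mode $i$, and let $1\le p<\infty$. The densities lie in $W^{s,p}$ whenever*
$$\lambda_i>s\chi_i+(1-1/p)\delta_i\qquad(i=1,2).$$
*In particular, they are $C^m$ whenever $\lambda_i>m\chi_i+\delta_i$ for $i=1,2$.*

Both Sobolev thresholds are sharp (Section 8). For the affine fields of [BB], the last condition is exactly the one obtained there. Thus (b) extends that theorem to arbitrary nonlinear bracket-generating pairs.

**Theorem 4 (fast switching).** *Assume* (S) *and pure switching. Let $\pi(y)$ be irreducible for every $y\in Y$, with stationary law $\varpi(y)$, and put $\bar v=\sum_i\varpi_iv_i$. Suppose every forward orbit of $\bar v$ starting in $Y$ meets the open set $H$ where $(v_i)_{i\in I}$ is bracket generating.*

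*Then for every $m$ there are $\lambda_0,\eta_0>0$ with the following property. For every $\lambda\ge\lambda_0$ and every smooth switching matrix $\pi'$ with $\sup_Y|\pi'-\pi|\le\eta_0$, all invariant probability measures have $C^m$ densities.*

**This proves the Benaïm–Tough conjecture.** Given their rate matrix $Q$, choose $c>\max_i|Q_{ii}|$ and put $\pi=\mathrm{Id}+Q/c$. Poisson rate $c\lambda$ then produces their process with rate matrix $\lambda Q$. If the global attractor of $\bar v$ lies in $H$, every forward orbit meets $H$, so Theorem 4 applies. Uniformity in $\pi'$ gives a threshold that is locally bounded in $Q$. A $C^m(\mathbb R^d)$ density supported in $Y$ vanishes on $\partial Y$ together with its derivatives up to order $m$, as the conjecture requires.

Theorem 4 asks for less than the conjecture does. One bracket-generating point in each minimal set of $\bar v$ suffices, the rates may depend on position, and no accessible point is needed.

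## 3. Proof of Theorem 1

The first lemma is a form of the submersion argument of [BH, BLMZ, BT25].

**Lemma 1.** *Let $Z$ be a separable metric space with a finite measure $\eta$ of full support, and let $U\subset\mathbb R^N$ be open. Let $F:Z\times U\to\mathbb R^d$ and $\partial_uF$ be continuous, and let $q\ge0$ be l.s.c. Put $R=\{\operatorname{rank}\partial_uF=d\}$. Then $F_*(q1_R\,d\eta\,du)$ has an l.s.c. density that is positive exactly on $F(R\cap\{q>0\})$.*

*Proof.* Near a point of $R$, split $u=(u',u'')$ so that $\partial_{u'}F$ is invertible. By the inverse function theorem with a parameter, $\Psi(z,u)=(z,F(z,u),u'')$ is locally a homeomorphism onto an open set, and a $C^1$ diffeomorphism for fixed $z$.

Take a countable continuous partition of unity $(\psi_l)$ on $R$, subordinate to such charts $\Psi_l$. Let
$$h_l=\big(\psi_lq/|\det\partial_{u'}F|\big)\circ\Psi_l^{-1},$$
extended by zero. Each $h_l$ is l.s.c. The density is $y\mapsto\sum_l\iint h_l(z,y,u'')\,du''\,\eta(dz)$, which is l.s.c. by Fatou's lemma. It is positive at $y$ exactly when some $h_l(\cdot,y,\cdot)$ is not identically zero. ∎

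Consider the two-sided stationary chain $(X_n,\omega_n)_{n\in\mathbb Z}$ with $X_0\sim\mu$, and its natural filtration $(\mathcal F_n)$. Let $E_{a,b}$ be the event that the path $(\omega_{a+1},\dots,\omega_b)$ from $X_a$ is regular. Then $E_{a,b}\subset E_{a-1,b}$. Put $E_b=\bigcup_{a<b}E_{a,b}$.

**(a)** The measures in question are $\mathbb P(X_0\in\cdot\,,E_{-n,0})$, and they increase to $\mu_{\rm reg}=\mathbb P(X_0\in\cdot\,,E_0)$. Apply Lemma 1 for each final mode, with $z$ consisting of $x\in\operatorname{supp}\mu$ and the path variables other than $u$. This gives l.s.c. densities $f_n$. Take $f=\sup_nf_n$.

**(b)** We first show that (R) implies
$$\mathbb P\Big(\bigcup_{b\le0}E_b\Big)=1.\tag{1}$$
Let $B_n$ be the event that no $E_{a,b}$ with $n\le a<b$ occurs. These events increase with $n$ and have equal probability. Hence they all coincide almost surely with $B=\bigcap_nB_n$.

By the Markov property, $\mathbb P(B\mid\mathcal F_n)=h(X_n)$, where $h(x)=\mathbb P_x(B_0)$. By (R), $h<1$ everywhere. Lévy's zero–one law gives $h(X_n)\to1_B$, so by stationarity $h(X_0)$ has the law of $1_B$. Therefore $\mathbb P(B)=0$. The events $\bigcup_{b\le n}E_b$ have equal probability and increase to $B^c$, which proves (1).

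On $E_b$, the chain rule shows that $E_{b+1}$ occurs exactly when $\partial_{(y,u_1)}Y_1$ has rank $d$ at $(X_b,\omega_{b+1})$. Restricted to $E_b$, the law of this pair has density $f(x)q_1(x,\omega)$. Thus (N) is equivalent to $\mathbb P(E_b\setminus E_{b+1})=0$ for all $b$. By (1) and stationarity, this is equivalent to $\mathbb P(E_0)=1$, that is, to $\mu=\mu_{\rm reg}$.

Suppose (N) holds with $u=t$. For every $(x,t)$, the admissible pairs $(\theta,j)$ have positive measure. Since $Y_1=w_\theta(S_i(t,y))$, the map $(t,y)\mapsto S_i(t,y)$ has rank $d$ almost everywhere on the open set $(0,\infty)\times O$. Lemma 1, with variables $(t,y)$ and weight $\lambda e^{-\lambda t}f(y,i)$, gives an l.s.c. density for $\nu$.

Finally, a $C^1$ map between spaces of equal dimension sends its critical set to a null set. If the map is non-singular, its critical set is therefore null. Apply this to $w_\theta\circ S_i(t,\cdot)$ and use Fubini's theorem to obtain (N).

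**(c)** Let $b<0$. On $E_b\setminus E_0$, the chain rule shows that $(Y_b,u_{b+1},\dots,u_0)$ is a critical point of the smooth map sending these variables to $Y_0$. As $b$ and the remaining variables vary, there are only countably many such maps. By Sard's theorem, their critical values form a null set. By (1), this set carries $\mu-\mu_{\rm reg}$.

**(d)** Let $\hat\omega$ be an admissible regular path from an accessible point $\hat x$, ending at $\hat z$. It remains admissible and regular from all points near $\hat x$. Concatenation gives (R).

Admissible paths cannot leave the support of an invariant measure, so that support contains every accessible point. By (a), every invariant probability measure then dominates a density that is positive near $\hat z$. Hence no two are mutually singular. If $\mu\ne\mu'$ were both invariant, the normalized positive and negative parts of $\mu-\mu'$ would be such a pair. This proves uniqueness.

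Let $U$ be open with $\mu(U)>0$. Let $A$ be the set of points from which no admissible path ends in $U$. It is closed, and admissible paths cannot leave it.

Suppose $A\neq\emptyset$. Then $\hat x\in A$. The endpoints of paths near $\hat\omega$ cover a neighbourhood of $\hat z$, so $\mu(A)>0$. The restriction $\mu|_A$ is invariant, so uniqueness gives $\mu(A)=1$. Then $\mu(U)=\mu P(U)=0$, a contradiction. Thus $A=\emptyset$, and every point of $\operatorname{supp}\mu$ is accessible. ∎

## 4. A Lasota–Yorke inequality

Assume (S) from now on. Splitting $P^n$ into a smoothing part and a remainder is the strategy of [BT25, BB]. Our splitting depends on the starting point, and its cutoffs may have very large derivatives. Lemma 3 shows that these derivatives affect only a lower-order term.

Fix $1\le p<\infty$, $\sigma>0$ and an integer $k>\sigma$. With $\Delta_hf=f(\cdot+h)-f$, put
$$[f]=\sup_{r>0}\ \sup_{|h_1|,\dots,|h_k|\le r}r^{-\sigma}\|\Delta_{h_1}\cdots\Delta_{h_k}f\|_p.$$
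Norms are summed over the modes. Let $\mathcal B$ be the space of $f\in L^p$ that vanish off $X$ and have $[f]<\infty$, with norm $[f]+\|f\|_1$.

We use these standard facts [T]. The Besov space $B^\sigma_{p,\infty}$ consists of the $f\in L^p$ with $\|\Delta_h^kf\|_p=O(|h|^\sigma)$, so it contains $\mathcal B$. For $0<s<\sigma$,
$$B^\sigma_{p,\infty}\subset W^{s,p}\subset B^s_{p,\infty}.$$
Also $W^{s,1}\subset L^p$ if $s>d(1-1/p)$, and $W^{s,p}\subset C^m$ if $s>m+d/p$.

For a kernel $K$ acting on densities, let $e(K)$ be the infimum of those $\kappa\geq0$ for which some $C$ satisfies
$$[fK]\le\kappa[f]+C\|f\|_1\qquad(f\in\mathcal B).$$
The function $e$ is subadditive and is bounded by the operator norm on $\mathcal B$. Constants denoted by $c$ depend only on $d,k,\sigma,p$ and $|I|$.

**Lemma 2.** *For $f\in\mathcal B$ and $r>0$ there is a smooth $g$, supported within distance $kr$ of $Y$, such that*
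$$\|f-g\|_p\le r^\sigma[f],\qquad \|\nabla^kg\|_p\le cr^{\sigma-k}[f],\qquad\|g\|_p\le2^k\|f\|_p.$$
*Moreover,*
$$\|f\|_p\le r^\sigma[f]+C_r\|f\|_1.\tag{2}$$

*Proof.* Let $\rho$ be a standard mollifier of radius $r/k$, and let $A$ be convolution with $\rho^{*k}$. Put $g=f-(\mathrm{Id}-A)^kf$. Up to sign, $f-g$ is an average of $k$-fold differences with steps at most $r$, which gives the first bound.

Next, $g=\sum_{l=1}^k(-1)^{l+1}\binom klA^lf$. This gives the support property, the third bound, and $\|g\|_p\le C_r\|f\|_1$, hence (2).

For the second bound, put one derivative on each factor of $\rho^{*k}$. Each $\partial_j\rho$ has integral zero and $L^1$ norm at most $c/r$. Convolution with it therefore equals $\int\partial_j\rho(h)\Delta_{-h}\,dh$, and the bound follows. ∎

**Lemma 3.** *Let $\eta$ be a probability measure on a compact metric space of parameters $\alpha$. Let the maps $F_\alpha$ and functions $b_\alpha$ be smooth on a fixed neighbourhood of $Y$, jointly continuous together with all their $y$-derivatives. Suppose $F_\alpha(Y)\subset Y$, and that $\det DF_\alpha\ne0$ and $b_\alpha\ge0$ on $Y$. Put*
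$$fK=\int(F_\alpha)_*(b_\alpha f)\,\eta(d\alpha).$$
*Let $q,J>0$ and $L\ge1$. Assume, for $y\in Y$, that*
$$\int b_\alpha(y)\,\eta(d\alpha)\le q,\qquad \|DF_\alpha(y)^{-1}\|\le L\ \text{ whenever }b_\alpha(y)>0.$$
*If $p>1$, assume also that each $F_\alpha$ is injective and that $b_\alpha\le J|\det DF_\alpha|$ on $Y$. Then*
$$[fK]\le c\,q^{1/p}J^{1-1/p}L^\sigma[f]+C\|f\|_1,$$
*where $C$ does not depend on $f$ or $\eta$.*

*Proof.* Write $\bar q=q^{1/p}J^{1-1/p}$. The weight
$$\tilde b_\alpha=|b_\alpha|\max\{1,\|DF_\alpha^{-1}\|/L\}^k$$
equals $b_\alpha$ on $Y$. By uniform continuity, $Y$ has a compact neighbourhood $Y'$, independent of $\eta$, on which $DF_\alpha$ is invertible and $\int\tilde b_\alpha\,d\eta\le2q$. If $p>1$, we also arrange that $\tilde b_\alpha\le2J|\det DF_\alpha|$ on $Y'$.

On functions supported in $Y'$, the positive operator $\tilde K$ with weights $\tilde b_\alpha$ has $L^1$ norm at most $2q$. If $p>1$, it has $L^\infty$ norm at most $2J$. By interpolation its $L^p$ norm is at most $2\bar q$. The same bound holds for $K$, which it dominates.

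For smooth $h$ supported in $Y'$, integration by parts gives
$$\partial_j(F_\alpha)_*h=(F_\alpha)_*\operatorname{div}(h\,DF_\alpha^{-1}e_j).$$
Apply this $k$ times to $h=b_\alpha g$. The terms in which every derivative falls on $g$ are bounded by $cL^k\tilde b_\alpha|\nabla^kg|$. All other terms are bounded multiples of lower derivatives of $g$. Since $\|\nabla^lg\|_p\le\varepsilon\|\nabla^kg\|_p+C_\varepsilon\|g\|_p$ for $l<k$, we obtain
$$\|\nabla^k(gK)\|_p\le c\bar qL^k\|\nabla^kg\|_p+C\|g\|_p.$$

For $r\le r_0$, take $g$ from Lemma 2 at scale $Lr$. Here $r_0\le1$ is chosen so that $g$ is supported in $Y'$. If all $|h_l|\le r$, then
$$\begin{aligned}\|\Delta_{h_1}\cdots\Delta_{h_k}(fK)\|_p&\le2^k\|(f-g)K\|_p+cr^k\|\nabla^k(gK)\|_p\\&\le c\bar q(Lr)^\sigma[f]+Cr^k\|f\|_p.\end{aligned}$$
For $r>r_0$, the left side is at most $C\|f\|_p$. Divide by $r^\sigma$, and absorb $\|f\|_p$ using (2) at a sufficiently small scale. ∎

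**Lemma 4.** *Let $U_t^i$ be push-forward by $S_i(t,\cdot)$. If $\gamma>\sigma\chi_i+(1-1/p)\delta_i$, then $\|U_t^i\|_{\mathcal B\to\mathcal B}\le Ce^{\gamma t}$ for all $t\ge0$.*

*Proof.* For a sufficiently large fixed $\tau$, Lemma 3 applied to the single map $S_i(\tau,\cdot)$ gives
$$[fU^i_\tau]\le e^{\gamma\tau}[f]+C\|f\|_1.$$
Iterate this, using that push-forward does not increase the $L^1$ norm. For $t\in[0,\tau]$, Lemma 3 with parameter space $[0,\tau]$ and $\eta$ the point mass at $t$ gives a uniform bound. ∎

For a function $\varphi$ of the starting point and the path, write
$$P^n[\varphi](x,\cdot)=\mathbb E_x[\varphi;\ X_n\in\cdot\,].$$
Let $1_T$ be the indicator of $\{\max_{l\le n}t_l\le T\}$. Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. With $M=\partial_tY_n$, put
$$\zeta_\varepsilon=\zeta\Big(\varepsilon^{-1}\det(MM^\top)\prod_{l=1}^nt_l(T-t_l)\Big).$$
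We use the decomposition
$$P^n=P^n[1-1_T]+P^n[1_T\zeta_\varepsilon]+P^n[1_T(1-\zeta_\varepsilon)].\tag{3}$$

**Lemma 5.** *Suppose $\lambda>\sigma\chi_i+(1-1/p)\delta_i$ for all $i$. If $p>1$, assume also pure switching with constant $\pi$. Then $G$ is bounded on $\mathcal B$, and for each $n$:*

(i) *$e(P^n[1-1_T])\to0$ as $T\to\infty$;*

(ii) *$e(P^n[1_T\zeta_\varepsilon])=0$;*

(iii) *for $s\ge0$, $\ \lim_{\varepsilon\downarrow0}\sup_x\mathbb E_x[1_T(1-\zeta_\varepsilon)\Lambda_n^s]\le\sup_x\mathbb E_x[\Lambda_n^s;\ r_n<d]$.*

*These statements remain true if all expectations are restricted to one mode sequence $(j_0,\dots,j_n)$.*

*Proof.* (i) We have $P=GW$, where $W$ is the jump kernel. It is bounded on $\mathcal B$, by Lemma 3 if $p=1$ and trivially otherwise. Let $G_T$ be the part of $G$ with $t\le T$. By Lemma 4 and Minkowski's inequality, $G$ is bounded and $G_T\to G$ in operator norm. Hence $P^n[1_T]=(G_TW)^n\to P^n$ in norm. For a single mode sequence, insert the projections onto its modes.

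(ii) The weight $1_T\zeta_\varepsilon q_n$ is smooth in $t$. Its support is a compact set of starting points and regular paths with $t\in(0,T)^n$. On this set, for any test function $\phi$,
$$(\partial_j\phi)(Y_n)=\sum_l\big(M^\top(MM^\top)^{-1}\big)_{lj}\,\partial_{t_l}\big(\phi(Y_n)\big).$$
Repeated integration by parts in $t$ shows that each derivative of $fP^n[1_T\zeta_\varepsilon]$ is a measure of total variation at most $C\|f\|_1$, with $C$ depending on the order. Sobolev embedding gives $[fP^n[1_T\zeta_\varepsilon]]\le C\|f\|_1$.

(iii) The expectations are continuous in $x$ and decrease to $\mathbb E_x[1_T\Lambda_n^s;\ r_n<d]$. For a decreasing family of continuous functions on a compact space, the suprema converge to the supremum of the limit. ∎

**Lemma 6.** *Assume* (R) *and the hypotheses of Lemma 5. If $e(P^n)<1$ for some $n$, then $\mu$ and $\nu$ have densities in $\mathcal B$.*

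*Proof.* Write $[gP^n]\le\kappa[g]+C\|g\|_1$ with $\kappa<1$. By Theorem 1, $\mu$ has a density $f$ carried by the set $O\subset X$, which is open in $\mathbb R^d\times I$. Choose probability densities $f_j\in C_c^\infty(O)$ converging to $f$ in $L^1$.

For sufficiently large $N_j$, the functions $g_j=f_jP^{nN_j}$ satisfy $[g_j]\le1+C/(1-\kappa)$. By invariance, $\|g_j-f\|_1\le\|f_j-f\|_1\to0$. Pass to an almost everywhere convergent subsequence. Fatou's lemma and (2) give $f\in\mathcal B$. Hence also $fG\in\mathcal B$. ∎

## 5. Proof of Theorem 2

For every $\chi'>\chi$ we have $\Lambda_n\le C^ne^{\chi'\sum t_l}$. Thus $D_n$ is finite on $[0,\lambda/\chi)$. It is also convex, as a supremum of convex functions. So if $D_n(s)<1$ at a point of this interval, then $D_n(s')<1$ for some larger $s'$ in the interval.

If a concatenated path is not regular, neither part is regular. The Markov property therefore gives $D_{n+n'}(s')\le D_n(s')D_{n'}(s')$, and so $\inf_nD_n(s')=0$. Also $D_n(0)\le D_n(s)<1$, which gives (R).

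Take $p=1$ and $s<\sigma<s'$. Given $\tau>0$, choose $n$ with $D_n(s')<\tau$. By Lemma 5, choose $T$ and then $\varepsilon$ so that
$$e(P^n[1-1_T])<\tau,\qquad\sup_x\mathbb E_x[1_T(1-\zeta_\varepsilon)\Lambda_n^{s'}]<\tau.$$

We split the last term of (3) according to the size of $\Lambda_n$. The function
$$\tilde\Lambda=\big(1+\|(D_yY_n)^{-1}\|_{\rm HS}^2\big)^{1/2}$$
is smooth in $y$ and satisfies $\Lambda_n\le\tilde\Lambda\le\sqrt{1+d}\,\Lambda_n$. Choose $0\le\psi\in C_c^\infty(-1,1)$ whose integer translates sum to one, and put $\psi_l=\psi(\log_2\tilde\Lambda-l)$ for $l\ge0$. These functions sum to one, and only finitely many are nonzero on $\{1_T=1\}$.

For each pair of initial and final modes, apply Lemma 3 to $K_l=P^n[1_T(1-\zeta_\varepsilon)\psi_l]$. The parameter space is $[0,T]^n\times\Theta^n\times I^{n-1}$, with its measure normalized. We may take $L=2^{l+1}$ and, by Markov's inequality,
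$$q=\tau(1+d)^{s'/2}2^{-(l-1)s'}.$$
Consequently
$$e(P^n)\le\tau+c'\tau\sum_{l\ge0}2^{-l(s'-\sigma)},$$
where $c'$ does not depend on $\tau,n,T$ or $\varepsilon$. For small $\tau$ this is less than one. Lemma 6 gives densities in $\mathcal B\subset W^{s,1}$.

Now assume only (S) and (R). The functions $x\mapsto\mathbb P_x(r_n=d)$ are l.s.c., increase with $n$, and are eventually positive at each point. By compactness, one of them has a positive minimum. Thus $D_n(0)<1$, and the first paragraph gives $D_n(s)<1$ for some small $s>0$. The $L^p$ statement follows by Sobolev embedding. ∎

## 6. Proof of Theorem 3

We use an elementary fact.

**(Z)** If a smooth function vanishes on a measurable set, then all its derivatives vanish almost everywhere on that set.

Indeed, $\{g=0,\ \nabla g\ne0\}$ is a hypersurface and hence null, and this observation can be iterated.

The next lemma is a variant of Derridj's theorem that characteristic points are negligible [D]. It turns Krener's rank-increasing argument [K] into an almost sure statement.

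**Lemma 7.** *Let $Z:U\to\mathbb R^d$ be smooth, with $U\subset\mathbb R^n$ open, and let $A,B$ be smooth vector fields near $Z(U)$. Let $E$ be the set of $t$ for which $A(Z(t))$ and $B(Z(t))$ lie in $\operatorname{ran}DZ(t)$. Then $[A,B](Z(t))\in\operatorname{ran}DZ(t)$ for almost every $t\in E$.*

*Proof.* Splitting $E$ into finitely many parts, we may assume that a fixed, possibly empty, set of columns of $DZ$ is a basis of its range throughout $E$. On the open set where these columns are independent, choose smooth $\mathbb R^n$-valued functions $a,b$ such that $DZ\,a$ and $DZ\,b$ are the orthogonal projections of $A\circ Z$ and $B\circ Z$ onto their span.

The functions $DZ\,a-A\circ Z$ and $DZ\,b-B\circ Z$ vanish on $E$. By (Z), their derivatives vanish almost everywhere on $E$. At such a point, differentiate the second along $a$ and the first along $b$, and subtract. The terms $D^2Z(a,b)$ cancel, leaving
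$$[A,B]\circ Z=DZ\,(Db\,a-Da\,b).\qquad∎$$

Let $V_n=\operatorname{ran}\partial_tZ_n$. This space has dimension $r_n$ and contains $v_{j_{n-1}}(Z_n)=\partial_{t_n}Z_n$. A flow preserves its own vector field, so
$$V_{n+1}=D_yS_{j_n}(t_{n+1},Y_n)\,Dw_{\theta_n}(Z_n)\big(V_n+\mathbb R\,w_{\theta_n}^*v_{j_n}(Z_n)\big).$$
Put $I_n=\{j:\ w_{\theta_n}^*v_j(Z_n)\in V_n\}$. Then
$$r_{n+1}=r_n+1_{\{j_n\notin I_n\}}.\tag{4}$$

Fix the starting point, the modes and the $\theta_l$. Apply Lemma 7 to $t\mapsto Z_n$ and to all pairs among the countably many fields obtained from $v_{j_{n-1}}$ and $w_{\theta_n}^*v_j$, $j\in I$, by iterated brackets. For almost every $t$, those fields whose value at $Z_n$ lies in $V_n$ form a family closed under brackets. By Fubini's theorem, for every $x$, $\mathbb P_x$-almost surely,
$$r_n<d\quad\Longrightarrow\quad I_n\text{ is deficient at }(Z_n,j_{n-1},\theta_n).\tag{5}$$

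**Proof of (a).** Let $\mathcal G_n=\sigma(\omega_1,\dots,\omega_{n-1},t_n,\theta_n)$. By (4) and (5), on $\{r_n<d\}$,
$$\mathbb P_x(r_{n+1}=r_n\mid\mathcal G_n)\le\beta.$$
The hypothesis gives $as<\lambda$ and allows us to choose $z\in(0,1)$ with
$$\kappa:=(\beta+z)L^s\frac{\lambda}{\lambda-as}<1.$$
Put
$$R_n=z^{r_n}1_{\{r_n<d\}}\prod_{l\le n}(Le^{at_l})^s.$$
The time $t_{n+1}$ is independent of $(\mathcal G_n,j_n)$, and these determine $r_{n+1}$. Hence $\mathbb E_x[R_{n+1}\mid\mathcal G_n]\le\kappa R_n$. Since $\Lambda_n^s1_{\{r_n<d\}}\le z^{-d}R_n$, we get $D_n(s)\to0$. Also $s\chi\le sa<\lambda$, so Theorem 2 applies. ∎

**Proof of (b).** Choose $\sigma>s$ and $\gamma_i$ with
$$\sigma\chi_i+(1-1/p)\delta_i<\gamma_i<\lambda_i.$$
As in [BB], split $P^n$ according to the mode sequence $(j_0,\dots,j_n)$.

By (4) and (5), every change of mode almost surely raises the rank until it equals $d$. In particular, (R) holds.

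Suppose $(j_0,\dots,j_{n-1})$ has at least $d$ changes. Then the path is almost surely regular. Decompose the corresponding kernel as in (3). Lemma 3 applies to the last term with $L$ and $J$ independent of $\varepsilon$. By Lemma 5(iii), we may take $q\to0$ as $\varepsilon\to0$. Since $p<\infty$, letting $\varepsilon\to0$ and then $T\to\infty$ shows that this kernel has $e=0$.

There are $O(n^d)$ remaining sequences. In each, $(j_0,\dots,j_{n-1})$ consists of at most $d$ runs of a constant mode. Apply Lemma 4 once to each run. The norm of the corresponding kernel is at most
$$C^d\prod_{l=1}^n\frac{\lambda\pi_{j_{l-1}j_l}}{\lambda-\gamma_{j_{l-1}}}\le C'\varrho^{\,n-d},\qquad\varrho=\max_i\frac{\lambda-\lambda_i}{\lambda-\gamma_i}<1.$$
Thus $e(P^n)\to0$, and Lemma 6 gives densities in $W^{s,p}$.

For the last assertion, take $s$ slightly larger than $m$, and then $p$ so large that $s>m+d/p$. ∎

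## 7. Proof of Theorem 4

We run the chain with matrix $\pi'$ and write $\eta=\sup_Y|\pi'-\pi|$. Let $\mathcal F_l=\sigma(\omega_1,\dots,\omega_l)$.

**Step 1: averaging.** This is the usual Poisson-equation argument. By irreducibility, there are smooth functions $h_i$ with
$$h_i-\sum_j\pi_{ij}h_j=v_i-\bar v\quad\text{on }Y.$$
Both $\varpi$ and $h$ are obtained by solving invertible linear systems with smooth coefficients. We may therefore extend $\bar v$ and $h$ to smooth compactly supported functions. Let $\bar\varphi_t$ be the flow of $\bar v$.

Put $\tilde Y_l=Y_l+h_{j_l}(Y_l)/\lambda$. Since $Y_{l+1}=Y_l+t_{l+1}v_{j_l}(Y_l)+O(t_{l+1}^2)$, we have
$$\mathbb E[\tilde Y_{l+1}-\tilde Y_l\mid\mathcal F_l]=\frac{\bar v(Y_l)}\lambda+O\Big(\frac1{\lambda^2}+\frac\eta\lambda\Big),\qquad
\mathbb E\big[|\tilde Y_{l+1}-\tilde Y_l|^2\mid\mathcal F_l\big]=O(\lambda^{-2}).$$
Doob's inequality and the discrete Gronwall lemma give, for each $T$ and all $\lambda\ge1$,
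$$\sup_{x=(y,i)}\mathbb E_x\max_{l\le\lambda T}|Y_l-\bar\varphi_{l/\lambda}(y)|\le C_T(\lambda^{-1/2}+\eta).\tag{6}$$
In particular, the closed set $Y$ is forward invariant under $\bar\varphi$.

By the orbit hypothesis and compactness, there are $T,\rho>0$ and a compact set $H_0\subset H$ with the following property. For every $y\in Y$ there is $t(y)\le T$ such that the ball of radius $\rho$ about $\bar\varphi_{t(y)}(y)$ lies in $H_0$.

**Step 2: a short block raises the rank.** Choose $N_0$ such that the brackets $[v_{i_1},[v_{i_2},\dots,v_{i_l}]\dots]$ with $1\le l\le N_0$ span $\mathbb R^d$ at every point of $H_0$. Put $N=N_0|I|^2+1$. Call a word $(i_1,\dots,i_N)$ *rich* if it contains every word of length $N_0$ as a subsequence.

For a rich word, let $\Phi_t=S_{i_N}(t_N)\circ\dots\circ S_{i_1}(t_1)$ and
$$A_b(y,t)=D\Phi_t(y)^{-1}\partial_{t_b}\Phi_t(y)=\big(S_{i_1}(t_1)^*\cdots S_{i_{b-1}}(t_{b-1})^*v_{i_b}\big)(y).$$
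Since $\frac d{dt}S_i(t)^*V=S_i(t)^*[v_i,V]$, for $b_1<\dots<b_l$ we have
$$\partial_{t_{b_1}}\cdots\partial_{t_{b_{l-1}}}A_{b_l}(y,0)=[v_{i_{b_1}},[v_{i_{b_2}},\dots,v_{i_{b_l}}]\dots](y).$$
Thus, for every $y\in H_0$ and unit vector $\xi$, some $t$-derivative of order less than $N_0$ of some function $\xi\cdot A_b(y,\cdot)$ is nonzero at $t=0$.

By compactness, the same holds at every $t\in[0,\varepsilon]^N$, for an $\varepsilon>0$ independent of $y$, $\xi$ and the rich word. By (Z), the set
$$\{t\in(0,\varepsilon)^N:\ \xi\cdot A_b(y,t)=0\text{ for all }b\}\tag{7}$$
is therefore null.

In pure switching $Z_l=Y_l$, so $V_l=\operatorname{ran}\partial_tY_l$; we set $V_0=\{0\}$. If the $N$ steps following step $l$ use the given word and times $t$, then
$$V_{l+N}=D\Phi_t(Y_l)\big(V_l+\operatorname{span}_bA_b(Y_l,t)\big).$$
Suppose $Y_l\in H_0$ and $r_l<d$. Choose a unit vector $\xi\perp V_l$, which depends only on the past. Since (7) is null, $r_{l+N}>r_l$ for almost every $t\in(0,\varepsilon)^N$.

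By irreducibility, for each $(y,i)\in X$ some rich word starting with $i$ satisfies $\prod_{b<N}\pi_{i_bi_{b+1}}(y)>0$. To construct it, visit all modes $N_0$ times over and then continue to length $N$. By compactness, the largest such product is at least $4\kappa$, for some $\kappa>0$ independent of $(y,i)$.

Decrease $\varepsilon$ and take $\eta$ small. The corresponding product of entries of $\pi'$, evaluated along the path, is then at least $2\kappa$ whenever all $N$ times are below $\varepsilon$. For large $\lambda$, all $N$ times are below $\varepsilon$ with probability at least $1/2$. Hence
$$\mathbb P_x(r_{l+N}>r_l\mid\mathcal F_l)\ge\kappa\quad\text{on }\{Y_l\in H_0,\ r_l<d\}.\tag{8}$$

**Step 3: conclusion.** Put $s=m+d+1$ and $a=\max_i\|Dv_i\|_\infty$. Choose an integer $B$ such that
$$\mathbb P(\mathrm{Bin}(B,\kappa)<d)<\tfrac12e^{-2saT}.$$
From $x=(y,i)$, consider $B$ consecutive blocks of $N$ steps, beginning after step $\lfloor\lambda t(y)\rfloor$. By (6) with horizon $T+1$, all these blocks start in $H_0$ with probability $1-o(1)$. Here $o(1)$ is uniform in $x$ as $\lambda\to\infty$ and $\eta\to0$.

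Call a block successful if it starts outside $H_0$, starts with rank $d$, or raises the rank. By (8), the number of successes stochastically dominates $\mathrm{Bin}(B,\kappa)$. If all blocks start in $H_0$ and at least $d$ are successful, the rank reaches $d$. The rank never decreases, so for $n=\lceil\lambda T\rceil+BN$,
$$\sup_x\mathbb P_x(r_n<d)\le\tfrac12e^{-2saT}+o(1).$$

Since $\Lambda_n\le e^{a\sum t_l}$,
$$\mathbb E_x\Lambda_n^{2s}\le(1-2sa/\lambda)^{-n}\longrightarrow e^{2saT}.$$
The Cauchy–Schwarz inequality gives $D_n(s)^2\le\frac12+o(1)$. For large $\lambda$ and small $\eta$ we therefore have $D_n(s)<1$ and $s\chi\le sa<\lambda$. Theorem 2 gives densities in $W^{m+d+1,1}\subset C^m$. ∎

## 8. Sharpness

Take $Y=[0,1]$, $v_1(y)=-ay$ and $v_2(y)=a(1-y)$, with $a>0$. Subscripts on measures denote their components in each mode.

**Theorem 3(a) is sharp for all $a,\lambda>0$, $L\ge1$ and $0\le\beta<1$.** Let $w(y)=y/L$, $\pi_{11}=\beta$ and $\pi_{21}=1$. In dimension one, fields fail to be bracket generating exactly at their common zeros. Deficient sets thus occur only at $(z,i)=(0,1)$, where the largest is $\{1\}$, and at $(1,2)$, where they are contained in $\{2\}$. So $a,L,\beta$ are the constants of the theorem.

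Let $s_*$ solve $as_*/\lambda+\beta L^{s_*}=1$, and put $M=\int y^{-s_*}d\mu_1\in(0,\infty]$. Then
$$\int y^{-s_*}d\nu_1=M\,\mathbb Ee^{as_*t_1}.$$
If $\beta=0$, the last expectation is infinite. If $\beta>0$, then $\beta L^{s_*}\mathbb Ee^{as_*t_1}=1$. Stationarity gives $M=M+M'$, where $M'>0$ is the contribution from mode 2, so $M=\infty$. In both cases $\int y^{-s_*}d\nu_1=\infty$.

Suppose the density $f$ of $\nu_1$ lay in $W^{s,1}$ for some $s>s_*$, and take an integer $k>s$. Since $f$ vanishes on the negative axis, $\Delta_r^kf(y-kr)=f(y)$ for $0<y<r$. Hence $\nu_1([0,r])\le\|\Delta_r^kf\|_1\le Cr^s$. This makes $\int y^{-s_*}d\nu_1$ finite, a contradiction.

**Theorem 3(b) is sharp for all $s$ and $p$.** Under pure switching, $\chi_i=\delta_i=a$. The stationary densities are the classical beta densities, proportional to
$$y^{\lambda_1/a-1}(1-y)^{\lambda_2/a}\quad\text{and}\quad y^{\lambda_1/a}(1-y)^{\lambda_2/a-1}.$$
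Extended by zero, both lie in $W^{s,p}(\mathbb R)$ exactly when $\min_i\lambda_i>a(s+1-1/p)$.

**Local invertibility in Theorem 2 cannot be weakened to non-singularity.** Take $w(y)=y^2$ and $\pi_{ij}=1/2$. Conditions (R) and (N) hold, so $\mu$ has a density by Theorem 1. Choose $y_0<1$ with $\mu_1([0,y_0])>0$. Staying in mode 1 for $n$ steps gives
$$\mu_1([0,y_0^{2^n}])\ge2^{-n}\mu_1([0,y_0]).$$
By Hölder's inequality, the density lies in no $L^p$ with $p>1$, and hence in no $W^{s,1}$ with $s>0$.
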